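\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\se}{\setminus}
\newcommand{\eop}{\hfill$\Box$}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}}
\newcommand{\pf}{\medskip\noindent{\it Proof.}\ }

\begin{document}

\title{The complement of the dual of an immersed plane curve
has a big fundamental group: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $C\subset\pr^2$ be an irreducible immersed curve other than a
line, a conic or a nodal cubic, and let $C^*$ be its dual. Dethloff, Orevkov
and Zaidenberg proved that $G=\pi_1(\pr^{2*}\se C^*)$ has a free subgroup of
rank two. We give an elementary proof, which needs no deformation of $C$, no
Lefschetz type theorem and no braid groups. Numbering the points in which a
line meets the curve gives a finite covering of $\pr^{2*}\se C^*$. Depending on
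the genus, the first point, the difference of the first two, or the
cross-ratio of the first four is a non-constant map from this covering to a
hyperbolic curve. It follows that a subgroup of finite index in $G$ maps onto
a free group of rank two.
\end{abstract}

\section*{Introduction}

The fundamental group of the complement of a complex plane curve is usually
hard to compute, but one can sometimes estimate its size without knowing a
presentation. This note concerns one such estimate, obtained in [DeOrZa].
We write $\F_2$ for the free group of rank two.

\head{0.1. Definition.} A group is {\it big} when $\F_2$ embeds in it.
A plane curve is {\it immersed} when its normalization map to $\pr^2$ has
nowhere vanishing differential, that is, when each of its local branches is
smooth.

\head{0.2. Theorem.} {\it Suppose that $C\subset\pr^2$ is irreducible and
immersed, and is not a line, a conic or a nodal cubic. Denote its dual by
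$C^*\subset\pr^{2*}$. Then $G=\pi_1(\pr^{2*}\se C^*)$ has a subgroup of finite
index which maps onto $\F_2$. In particular, $G$ is big.}

\bigskip

The last assertion is the main theorem of Dethloff, Orevkov and Zaidenberg
[DeOrZa, Theorem 0.2]. None of the exceptions can be dropped: for these curves
$G$ has order $1$, $2$ and $12$ respectively (for the cubic see
[Zar, pp.~143--145]).

Let $d$ and $g$ denote the degree and the geometric genus of $C$. For $g\ge2$
a short argument is given in the introduction of [DeOrZa]: marking one point
of a line section defines a finite covering of $\pr^{2*}\se C^*$, and this
covering maps onto the normalization of $C$. The difficulty lies in the cases
$g=0,1$, to which Sections 2--4 of that paper are devoted. There $C$ is first
deformed to a generic nodal Pl\"ucker curve, which requires a study of the
variety of immersed curves. The group is then compared with a surface braid
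group by means of Zariski's specialization and hyperplane section theorems,
the Picard bundle and an exact homotopy sequence. For generic curves,
presentations of $G$ are known in various ranges of $d$ and $g$
[Zar, Ka, KuShi]; see also [DoLib, Shi] on dual hypersurfaces of smooth
curves. We know of no earlier proof, other than that of [DeOrZa], which covers
all immersed curves.

Here we show that the argument for $g\ge2$ can be made to work for $g=1$ and
$g=0$ by marking two and four points instead of one. The covering and the maps
that we use are not new. Dethloff and Zaidenberg [DeZa, Sect.~2--3], building
on constructions of Zariski and M.~Green, used ordered line sections, their
differences and their cross-ratios to study the hyperbolicity of
$\pr^{2*}\se C^*$. They need a collection of such maps which together have
finite fibres, and in genus $0$ they impose further conditions on $C$ to
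obtain it. Our observation is that for bigness a single non-constant map is
enough, and that any ordinary tangent line of $C$ shows the map to be
non-constant. So $C$ need not be generic in any sense.

Section 1 recalls two standard facts, with proofs. The map is constructed in
Section 2, and the theorem is deduced in Section 3. Nothing from the works
cited above is assumed in the proof.

\section{Big groups and maps of curves}

\noindent{\bf 1.1. Lemma.} {\it Let $Y$ be a sphere with three punctures, a
torus with one puncture, or a compact Riemann surface of genus at least $2$.
Then every subgroup of finite index in $\pi_1(Y)$ maps onto $\F_2$.}

\pf The group $\pi_1(Y)$ itself maps onto $\F_2$. In the first two cases it is
isomorphic to $\F_2$. In the third, kill all generators but $a_1,a_2$ in the
presentation $\langle a_i,b_i\mid\prod[a_i,b_i]\rangle$. A subgroup of finite
index is then mapped onto a subgroup of some finite index $n$ in $\F_2$, which
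is free of rank $n+1\ge2$ by Schreier's formula. \eop

\bigskip

The second fact is the one-dimensional case of [No, Lemma 1.5(B)].

\head{1.2. Lemma.} {\it If $f:Z\to Y$ is a non-constant morphism of smooth
connected algebraic curves, then $f_*\pi_1(Z)$ has finite index in
$\pi_1(Y)$.}

\pf Extend $f$ to a branched covering $\bar f:\bar Z\to\bar Y$ of the smooth
compactifications. Let $Y'$ be $Y$ minus the critical values of $\bar f$ and
the finite set $\bar f(\bar Z\se Z)$. Then $Z'=\bar f^{-1}(Y')$ lies in $Z$
and is a finite unramified covering of $Y'$, so $\pi_1(Z')$ has finite index
in $\pi_1(Y')$. As $Y\se Y'$ is finite, $\pi_1(Y')\to\pi_1(Y)$ is onto. Hence
the image of $\pi_1(Z')$ in $\pi_1(Y)$ has finite index, and this image is
contained in $f_*\pi_1(Z)$. \eop

\section{Ordered line sections}

Let $C$ be as in Theorem 0.2, let $\nu:M\to C\subset\pr^2$ be its
normalization, and put $U=\pr^{2*}\se C^*$. Note that {\it if $g=0$ then
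$d\ge4$}. Indeed, lines, conics and nodal cubics are excluded, and the only
other rational curve of degree at most $3$ is the cuspidal cubic, which is not
immersed.

\head{2.1. The covering.} A line $\ell$ cuts out a divisor $\nu^*\ell$ of
degree $d$ on $M$. Since $\nu$ is an immersion, $p\in M$ is a multiple point
of $\nu^*\ell$ exactly when $\ell$ is the tangent line to the branch of $C$
at $p$. These tangent lines are the points of $C^*$. Thus $\ell\in U$ if and
only if $\nu^*\ell$ consists of $d$ distinct points. Consider the
quasi-projective variety
$$
X=\{(\ell,p_1,\dots,p_d)\in U\times M^d \mid
\nu(p_i)\in\ell \text{ for all } i,\ \ p_i\ne p_j \text{ for } i\ne j\}.
$$
Simple roots depend holomorphically on parameters, so $X\to U$ is an
unramified covering with $d!$ sheets. We do not need $X$ to be connected.

\head{2.2. The map.} If $g=1$, choose an origin $0$ for the group law on $M$.
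If $g=0$, identify $M$ with $\pr^1$. Define a curve $Y\subset M$ and a
morphism $f:X\to Y$ as follows:
$$
\begin{array}{lll}
g\ge2:\quad & Y=M, & f=p_1;\\[6pt]
g=1: & Y=M\se\{0\}, & f=p_1-p_2;\\[6pt]
g=0: & Y=M\se\{0,1,\infty\},\quad &
f=\dfrac{(p_1-p_2)(p_3-p_4)}{(p_1-p_3)(p_2-p_4)}\,.
\end{array}
$$
The last expression is a cross-ratio. It is defined because $d\ge4$, and it
may be computed in any projective coordinate. In each case $f$ takes its
values in $Y$, because the $p_i$ are distinct, and $Y$ is one of the surfaces
of Lemma 1.1.

\head{2.3. Lemma.} {\it There is a smooth connected algebraic curve
$Z_0\subset X$ on which $f$ is not constant.}

\pf Since $C$ is not a line, it has a smooth point $\nu(p)$ which is not a
flex. The tangent line $\ell_0$ at this point cuts out a divisor
$$
\nu^*\ell_0=2p+q_3+\dots+q_d,\qquad q_i\ne p,
$$
where the $q_i$ need not be distinct. Choose a line $\ell_1\in U$ which misses
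$\nu(p)$, and let $\Lambda\subset\pr^{2*}$ be the pencil spanned by $\ell_0$
and $\ell_1$. All but finitely many members of $\Lambda$ lie in $U$, and
$\ell_0$ is the only member through $\nu(p)$. The part $Z$ of $X$ over
$\Lambda\cap U$ is a smooth algebraic curve with finitely many connected
components.

Let $\ell$ tend to $\ell_0$ within $\Lambda\cap U$. By continuity of roots,
a suitable numbering of the points of $\nu^*\ell$ gives a sequence $z_n\in Z$
with
$$
z_n\longrightarrow(\ell_0,p,p,q_3,\dots,q_d)\quad
\text{in }\ \pr^{2*}\times M^d .
$$
If $g\ge2$, then $f(z_n)\to p$. If $g=1$, then $f(z_n)\to0$. If $g=0$, then
again $f(z_n)\to0$: in a coordinate for which $p,q_3,q_4$ are finite, the
numerator tends to $0$ and the denominator to $(p-q_3)(p-q_4)\ne0$.

In no case is the limit a value of $f$ on $Z$. For $g\le1$ it does not belong
to $Y$, and for $g\ge2$ no line of $\Lambda\cap U$ passes through $\nu(p)$.
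Hence $f(Z)$ is not closed in $M$, and so it is infinite. Therefore $f$ is
non-constant on some component $Z_0$ of $Z$. \eop

\section{Proof of Theorem 0.2}

Let $X_0$ be the connected component of $X$ containing $Z_0$, and take a base
point in $Z_0$. Since $X_0$ is a finite covering of the connected manifold
$U$, the group $H=\pi_1(X_0)$ is a subgroup of finite index in $G=\pi_1(U)$.
Its image $f_*H\subset\pi_1(Y)$ contains $f_*\pi_1(Z_0)$, so it has finite
index by Lemma 1.2. By Lemma 1.1 the group $f_*H$, and hence $H$, maps onto
$\F_2$. Preimages in $H$ of the two free generators satisfy no non-trivial
relation, so they generate a copy of $\F_2$ in $G$. \eop

\head{3.1.} {\it Remark.} The assumption that $C$ is immersed served only to
exclude the cuspidal cubic and to identify $U$ with the set of lines $\ell$
for which $\nu^*\ell$ is reduced. For an arbitrary irreducible curve of degree
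at least $2$ this set is $\pr^{2*}\se(C^*\cup L)$, where $L$ is the union of
the lines dual to the centres of the singular branches of $C$ (the
{\it artifacts} of [DeZa]). So the same proof shows that a subgroup of finite
index in $\pi_1(\pr^{2*}\se(C^*\cup L))$ maps onto $\F_2$ whenever $g\ge1$ or
$d\ge4$. One cannot omit $L$ here: if $C$ is the dual of a smooth cubic, then
$\pi_1(\pr^{2*}\se C^*)$ is cyclic of order $3$.

\bigskip

\begin{center}{\Large References}\end{center}

{\footnotesize
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

[DeOrZa] G. Dethloff, S. Orevkov, M. Zaidenberg. {\sl Plane curves with a big
fundamental group of the complement}, arXiv:alg-geom/9607006

[DeZa] G. Dethloff, M. Zaidenberg. {\sl Plane curves with hyperbolic and
C-hyperbolic complements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 23 (1996),
749--778; section numbers refer to arXiv:alg-geom/9501007

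[DoLib] I. Dolgachev, A. Libgober. {\sl On the fundamental group of the
complement to a discriminant variety}, in: Algebraic Geometry, Lecture Notes
in Math. 862, Springer, 1981, 1--25

[Ka] J. Kaneko. {\sl On the fundamental group of the complement to a maximal
cuspidal plane curve}, Mem. Fac. Sci. Kyushu Univ. Ser. A 39 (1985), 133--146

[KuShi] Vik. S. Kulikov, I. Shimada. {\sl On the fundamental group of
complements to the dual hypersurfaces of projective curves}, preprint
MPI 96-32, Bonn, 1996

[No] M. V. Nori. {\sl Zariski's conjecture and related problems}, Ann. Sci.
\'Ecole Norm. Sup. (4) 16 (1983), 305--344

[Shi] I. Shimada. {\sl Fundamental groups of algebraic fiber spaces}, Comment.
Math. Helv. 78 (2003), 335--362

[Zar] O. Zariski. {\sl Collected Papers}, Vol. III, MIT Press, 1978

}

\end{document}
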